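# The Value of Waiting in Arbitrary Dynamic Exchange Pools

Claude

*Autonomous unpublished manuscript*

**Abstract.** A kidney exchange clearinghouse can decide on each exchange when it first becomes possible, or wait and decide on many together. We show that a short wait has almost no value, whatever the compatibility structure. Suppose $n$ pairs arrive independently from a common distribution and exchanges involve at most $k$ pairs. Then the best policy that waits $S$ periods gains $O(n(S/n)^{c})$ over the best online policy, where $c>0$ and the implied constant depend only on $k$. An analogous bound holds in steady state with departures. The conclusion fails if the wait is linear, if arrivals are not identically distributed, or if exchanges may have logarithmic size.

## 1 Introduction

A patient whose living donor is incompatible can obtain a kidney by trading donors with other pairs along a short cycle. Pairs enroll one at a time, so the clearinghouse must choose when to commit. Postponing a decision reveals more of the compatibility graph, but it also delays transplants. How much can be gained by postponing?

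Ashlagi, Jaillet and Manshadi (2013) studied this question for myopic algorithms on a random graph with two types of patients. With 2-way cycles and $n$ arrivals, they found that waiting $n^{1-\epsilon}$ periods adds $o(n)$ matches, while a linear wait adds $\Theta(n)$. With 3-way cycles they found parameters for which even a sublinear wait adds $\Theta(n)$. This leaves open which of these effects come from the particular graph, which come from myopia, and which come from waiting itself.

We show that sublinear waiting adds $o(n)$ to the value of the best online policy in *every* pool with i.i.d. arrivals and exchanges of bounded size (Theorem 3.1). The pool may be sparse or dense, the number of types may grow arbitrarily with $n$, and exchanges may be weighted. In particular, the linear gain with 3-way cycles is due to myopia: a suitable online policy obtains it too (Corollary 3.2).

We then consider pools from which pairs depart. The same conclusion holds when the wait is short compared with the mean time to departure (Theorem 3.3). Finally, we show that none of the three hypotheses (a short wait, identical distributions, bounded exchanges) can be dropped (Proposition 3.4).

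The best online policy can be linearly far from the offline optimum, so the latter is of no use as a benchmark. Instead we simulate the waiting policy directly. We split each of its exchanges into a *kernel*, chosen from a short list, and a *petal*, which many different arrivals could have served. Kernels are chosen online. Petals are set aside and served by later arrivals.

### 1.1 Related work

Ünver (2010) studied optimal dynamic kidney exchange with finitely many blood types. Greedy matching is near optimal in several specific random graph models (Anderson et al. 2017; Ashlagi, Nikzad and Strack 2023). Simulations on registry data also find no gain from less frequent match runs (Ashlagi et al. 2018). Akbarpour, Li and Oveis Gharan (2020) show that waiting is valuable when departures can be foreseen. Their waits are comparable to the sojourn time, and so lie outside our regime.

For resource allocation with a fixed number of types, Xie, Ma and Xin (2026) show that regret against the offline optimum decays exponentially in the delay. Xu, Glynn and Ye (2024) study batching in online linear programming with a fixed set of resources. In those settings the online regret is already $o(n)$. When the number of types grows with $n$ it can be linear (Manshadi, Oveis Gharan and Saberi 2012). Feng and Niazadeh (2022) determine worst-case competitive ratios for batched fractional allocation, and Mikkelsen (2016) shows that sublinear advice often cannot improve worst-case ratios. We know of no published bound that compares waiting with the online optimum on each instance, uniformly over exchange pools.

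Our proof adapts several known ideas:

- Bounding bias by mutual information is from Russo and Zou (2016).
- Hiding a few items among many random ones is the privacy blanket of Balle et al. (2019).
- Conditioning until further observations are uninformative is the pinning method (Montanari 2008; Raghavendra and Tan 2012).
- Hiding a spread set in a random set underlies the spread lemma (Alweiss et al. 2021). We use the second moment viewpoint of Mossel et al. (2022).
- Separating likely from unlikely partners is standard in stochastic matching (Behnezhad, Derakhshan and Hajiaghayi 2020; Ahmadian, Cohen and Roghani 2026).

## 2 Dynamic exchange pools

Fix $k\ge2$. One *node* (a patient–donor pair) arrives in each period $t=1,\dots,n_0$. Arriving nodes have i.i.d. types, and each ordered pair of nodes has an independent coin from a common law, such as the outcome of a crossmatch. Types and coins take finitely many values, with no bound on how many. The *data* of a set of nodes are its types and the coins inside it. There may be an initial pool $X_0$ with arbitrary fixed data. Let $n\ge |X_0|+n_0$.

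An *exchange* is a set $e$ of at most $k$ nodes. Its value $w(e)\in[0,1]$ is a function of its data. Infeasible sets, and the empty set, have value $0$. Taking $w(e)=|e|/k$ on cycles of the compatibility graph counts transplants. Executing an exchange removes its nodes from the pool.

The payoff is the total value of executed exchanges plus a terminal value $\Phi$ of the final pool. Here $\Phi$ is any function of the pool's data that changes by at most $1$ when a node is deleted. The main case is $\Phi=0$; general $\Phi$ is used in Section 6.

A policy knows the distributions, observes the data of the nodes that have arrived, and may randomize. It has *waiting period* $S$ if it executes every exchange fewer than $S$ periods after the arrival of that exchange's newest member. Exchanges inside $X_0$ are not allowed. Let $\mathrm{OPT}(S)$ be the largest expected payoff of such a policy.

The case $S=1$ is the *online* scenario. A new node is either matched on arrival or joins the pool, where it can be matched only in an exchange that includes a later arrival. An online policy may decline a feasible exchange. Starting from an empty pool and running a maximum allocation every $S$ periods is a policy with waiting period $S$.

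**Notation.** Constants in $O(\cdot)$ depend only on $k$. We write $H$ for entropy, $I$ for mutual information and $\mathrm{TV}$ for total variation distance, with natural logarithms. Besides Pinsker's inequality, we use two standard facts.

- (Marton 1986.) A law on $[N]^B$ with relative entropy $D$ from the uniform law can be coupled with the uniform law so that at most $\sqrt{BD/2}$ coordinates differ in expectation.
- A random subset of an $m$-element set with expected size at most $x\le m$ has entropy at most $x\log(em/x)$.

## 3 Waiting – main results

Let $c_k=(5k)^{-2k}$.

**Theorem 3.1 (Sublinear Waiting).** *For every market and every $1\le S\le n$,*
$$\mathrm{OPT}(S)\le \mathrm{OPT}(1)+O\big(n\,(S/n)^{c_k}\big).$$

The market may depend on $n$. The following is therefore a special case.

**Corollary 3.2.** *Consider the model of Ashlagi, Jaillet and Manshadi (2013) with cycles of length at most $k$. For every $S=o(n)$, some online policy matches in expectation at least as many pairs as any policy with waiting period $S$, up to $o(n)$.*

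Next let the horizon be infinite and the initial pool empty. At the end of each period, every node in the pool leaves independently and without notice with probability $1/n$. Let $\mathrm{AVG}(S)$ be the supremum, over policies with waiting period $S$, of the upper limit of the expected value per period.

**Theorem 3.3 (Waiting with Departures).** *For every market and every $1\le S\le n$,*
$$\mathrm{AVG}(S)\le\mathrm{AVG}(1)+O\big((S/n)^{c_k/2}\big).$$

If a fraction $\varphi$ of the nodes is matched, Little's law gives a mean time in the pool of $n(1-\varphi)+O(1)$. So a wait of $o(n)$ can also reduce that time by only $o(n)$.

**Proposition 3.4 (When Waiting Helps).** *Let $\Phi=0$.*

*(a) For $n\ge4$ and $2\le S\le n$, some market with $k=2$ has $\mathrm{OPT}(S)\ge\mathrm{OPT}(1)+\Omega(S^2/n)$.*

*(b) With independent but non-identical arrivals and $k=2$, waiting period $2$ can gain $\Omega(n)$.*

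*(c) With i.i.d. arrivals and $k=O(\log n)$, waiting period $2$ can match $\Omega(n)$ more nodes than every online policy.*

Thus, for fixed $k$, the gain from waiting is $o(n)$ in all markets if and only if $S=o(n)$.

Section 4 treats nodes with few options. Section 5 builds on this to prove Theorem 3.1, and Section 6 proves Theorem 3.3. Proposition 3.4 is proved in Appendix A.

## 4 Waiting when each node has few options

Let $a_1,\dots,a_T$ be i.i.d. uniform on $[N]$, divided into consecutive chunks of length $B$. A *labelling* gives each $a_t$ a random label $\sigma_t\in[Q]$. It is *chunked* if the arrivals of each chunk are independent of the arrivals and labels of earlier chunks. It is *online* if $\sigma_t$ is a function of $a_1,\dots,a_t$ and independent randomness. Its *histogram* counts how often each pair $(a,\sigma)$ occurs.

**Proposition 4.1.** *For every chunked labelling, with histogram $Y$, there are an online labelling, with histogram $Y'$, and a coupling such that*
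$$\mathbb E\|Y-Y'\|_1\le 5T\,(QB/T)^{1/3}.$$

The idea is to follow the optimal online value function along the chunked labelling. The labelling can beat that value only if its current histogram carries information about the next arrival. A histogram does not record which items are recent, so a little noise hides the current chunk and removes most of this information. The proof is in Appendix B.

## 5 Waiting in general pools and proof of Theorem 3.1

### 5.1 A finite population

Since $n$ is only an upper bound, we may take it to be a power of $2$. Let $\eta$ be the power of $2$ with $(S/n)^{c_k}\le\eta<2(S/n)^{c_k}$. We may assume that $\eta$ is small in terms of $k$, as otherwise the theorem is trivial.

Set $N=n/\eta^2$ and $q_1=1$. For $i=1,\dots,k$ define
$$T_i=\frac{\eta n}{q_i},\quad \kappa_i=\frac{\eta^3}{q_i^2},\quad M_i=\frac1{\eta^4\kappa_i^3},\quad \lambda_i=\frac{\eta T_i}{M_iN},\quad \theta_i=\kappa_i^3\lambda_i^k,\quad q_{i+1}=(\eta\kappa_i\theta_i)^{-k}.$$
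Let $B=\eta^3T_k/q_k$.

Writing $q_i=\eta^{-x_i}$ gives $x_{i+1}=k\,(8x_i+13+k(7x_i+17))$, so $x_{i+1}+1\le25k^2(x_i+1)$. Hence
$$\eta B=\eta^{5+2x_k}n\ge\eta^{1/c_k}n\ge S.$$
The lengths $B\le T_k\le\dots\le T_1$ are powers of $2$. We assume that $T_1$ divides $n_0$, since dropping the last incomplete stretch of arrivals costs $O(\eta n)$. We will often use $O(\log(1/\eta))\le1/\eta$.

Fix a population $[N]$ of potential arrivals together with all its data. Then $w$ and $\Phi$ are fixed functions on subsets of $X_0\cup[N]$.

A *run* is a random sequence $(a_t,e_t)_{t\le n_0}$ in which the $a_t$ are i.i.d. uniform on $[N]$ and the $e_t$ are disjoint sets of size at most $k$. If $e_t\neq\emptyset$, we require that $a_t$ has not occurred before and that $a_t\in e_t\subseteq X_0\cup\{a_1,\dots,a_t\}$. Its payoff is
$$\sum_t w(e_t)+\Phi\Big((X_0\cup\{a_1,\dots,a_{n_0}\})\setminus\bigcup_te_t\Big).$$

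A run is *chunked* if the arrivals in each chunk of $B$ periods are independent of all earlier chunks. It is *$\delta$-online* if it is adapted to a filtration $(\mathcal G_t)$ with
$$\sum_t\mathbb E\,\mathrm{TV}\big(\mathrm{law}(a_t\mid\mathcal G_{t-1}),\ \mathrm{uniform}\big)\le\delta n .$$

**Proposition 5.1.** *For every chunked run there is an $O(\eta)$-online run whose expected payoff is smaller by at most $O(\eta n)$.*

Call the given run $\Lambda=(\alpha_\tau,e_\tau)_{\tau\le n_0}$ *virtual*, and the run we construct *real*. The lemmas below are proved in Appendix C.

### 5.2 Kernels and petals

The *partners* of virtual period $\tau$ are $r_\tau=e_\tau\setminus\{\alpha_\tau\}$. We first list the partners that can be predicted from a small amount of information.

**Lemma 5.2.** *There are a finite random variable $\Gamma$ with $I(\Gamma;\Lambda)=O(\eta^2n)$ and $\Gamma$-measurable lists $\emptyset=L_0(a)\subseteq\dots\subseteq L_k(a)$, for $a\in[N]$, with $|L_i(a)|\le k^3/(\kappa_i\theta_i)$ and the following property.*

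*Let $\Psi$ be any finite random variable with $I(\Psi;\Lambda\mid\Gamma)\le4\eta^2\kappa_in$, and put*
$$\rho(a,u)=\Pr(\exists\tau:\alpha_\tau=a,\ u\in r_\tau\mid\Gamma,\Psi).$$
*Then the expected number of pairs $(\tau,u)$ with $u\in r_\tau\setminus L_i(\alpha_\tau)$ and $\rho(\alpha_\tau,u)\ge\theta_i$ is at most $\kappa_in$.*

If $e_\tau\ne\emptyset$, the *level* of $\tau$ is the least $i\ge1$ with $r_\tau\cap L_i(\alpha_\tau)=r_\tau\cap L_{i-1}(\alpha_\tau)$. Such an $i\le k$ exists because $|r_\tau|<k$. This common intersection is the *kernel* $K_\tau$, and $P_\tau=r_\tau\setminus K_\tau$ is the *petal*. So the kernel lies in the shorter list, and the petal avoids the longer one.

The *role* of $\tau$ is $(i,K_\tau)$, or "idle" if $e_\tau=\emptyset$. Given $\Gamma$, a node $a$ has at most $(1+|L_{i-1}(a)|)^k\le q_i$ possible roles of level $i$. Number its roles by $[Q]$, where $Q=1+\sum_{i\le k}q_i$, with spare numbers meaning idle. Let $\beta_\tau$ be the pair consisting of $\alpha_\tau$ and its role.

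### 5.3 Choosing kernels online

Divide time into *frames* of length $T_k$.

**Lemma 5.3.** *Let $a_1,\dots,a_{n_0}$ be i.i.d. uniform, let $\zeta$ be an independent seed, and let $\mathcal F_t$ be generated by $\zeta,a_1,\dots,a_t$. One can construct a copy of $(\Gamma,\Lambda)$ and roles $\sigma_t$ such that:*

*(a) $\Gamma$ is $\mathcal F_0$-measurable, $\sigma_t$ is $\mathcal F_t$-measurable, and each frame of $\Lambda$ is measurable at the end of that frame.*

*(b) Put $b_t=(a_t,\sigma_t)$. Let $\Delta$ be the sum over frames of the $\ell_1$ distance between the histograms of $(b_t)$ and $(\beta_\tau)$. Then $\mathbb E\Delta=O(\eta n)$.*

*(c) $I(a_1,\dots,a_{n_0};\Lambda\mid\Gamma)\le n/\eta$.*

### 5.4 Serving petals later

Each real arrival now knows its kernel, but the petals become known only at the end of the frame. We will give it a petal made of nodes from earlier virtual petals.

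The levels are handled separately. Fix a level $i$ and write $q,T,\kappa,M,\lambda,\theta$ for its parameters. Divide time into *windows* of length $T$, indexed by $j$. Let $\beta^{(j)}$ be $\beta_\tau$ at an independent uniform period $\tau$ of window $j$.

A *probe* is a triple $(R,a_R,D)$. The set $R$ contains each period independently with probability $1/M$, independently of everything constructed before it, and $a_R=(a_t)_{t\in R}$. The finite random variable $D$ is arbitrary, subject to $H(D\mid R)\le n/(\eta M)$.

**Lemma 5.4.** *Any sequence $\Pi$ of at most $2/(\eta\kappa^2)$ probes satisfies*
$$I(\Pi;\Lambda\mid\Gamma)\le4\eta^2\kappa n,\tag{1}$$
$$\sum_t\mathbb E\,\mathrm{TV}\big(\mathrm{law}(a_t\mid\mathcal F_{t-1},\Pi),\ \mathrm{uniform}\big)=O(\eta n).\tag{2}$$
*Bound (2) also holds when one such sequence from each level is revealed. Moreover, there is a sequence $\Pi$ of at most $1/(\eta\kappa^2)$ probes such that, with $\mathcal H=(\Gamma,\Pi)$, every further probe $\Psi$ satisfies*
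$$\sum_tI(\sigma_t;\Psi\mid a_t,\mathcal H)+T\sum_jI(\beta^{(j)};\Psi\mid\mathcal H)\le\kappa^2n.\tag{3}$$

Fix this last $\Pi$. Below, $b$ ranges over the at most $Nq$ pairs of a node and a role of level $i$. Define supply and demand by
$$p_t(b)=\Pr(b_t=b\mid\mathcal H),\qquad d_j(b)=T\Pr(\beta^{(j)}=b\mid\mathcal H).$$
Almost all demand can be assigned to later supply.

**Lemma 5.5.** *Let $\gamma=q/(\eta T)$. There are $\mathcal H$-measurable numbers $f_{jt}(b)\ge0$, which vanish unless $t$ is later than window $j$, such that*
$$\sum_jf_{jt}(b)\le p_t(b),\qquad\sum_tf_{jt}(b)\le d_j(b),\qquad f_{jt}(b)\le\gamma\, d_j(b),$$
$$\mathbb E\sum_{j,b}\Big(d_j(b)-\sum_tf_{jt}(b)\Big)=O(\eta n).$$

Give every real period and every virtual period an independent uniform color in $[M]$. The *stock* $U_{jg}$ is the union of the petals of the level-$i$ virtual periods that lie in window $j$ and have color $g$.

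To preserve the final pool as well as the value, we use the score $v(e)=(w(e)+|e|)/(k+1)\in[0,1]$. For $b$ with node $a$ and kernel $K$, write $e(b,P)=\{a\}\cup K\cup P$. Define $W_{j,n_0}=0$ and
$$G_{jt}(U,b)=\max_{P\subseteq U,\ |e(b,P)|\le k}\big[v(e(b,P))+W_{jt}(U\setminus P)\big]-W_{jt}(U),$$
$$W_{j,t-1}(U)=W_{jt}(U)+\frac1M\sum_bf_{jt}(b)\,G_{jt}(U,b).\tag{4}$$

Thus $W_{jt}(U)$ is the optimal score obtainable from stock $U$ if, independently in each period $s>t$, request $b$ appears with probability $f_{js}(b)/M$. It is increasing in $U$. Deleting one node affects at most one request, so it lowers $W_{jt}$ by at most $1$. Also $0\le G_{jt}\le1$.

**The proposal rule.** Suppose real period $t$ has a role of level $i$ and color $g$. Choose window $j$ with probability $f_{jt}(b_t)/p_t(b_t)$, and do nothing with the remaining probability. Let $U$ be what is left of the stock $U_{jg}$. Remove from it a set $P$ that attains $G_{jt}(U,b_t)$, and *propose* $e(b_t,P)$.

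**Lemma 5.6.** *For each color $g$:*

*(a) the expected total score of the level-$i$ proposals of color $g$ is at least $\mathbb E\sum_jW_{j0}(U_{jg})-O(\eta n/M)$;*

*(b) $\displaystyle\mathbb E\sum_jW_{j0}(U_{jg})\ge\frac1M\,\mathbb E\sum_{\tau\text{ of level }i}v(e_\tau)-O(\eta n/M)$.*

Part (a) holds because one color sees too little to predict future requests. Part (b) holds because a slightly noisy stock does not reveal which requests produced it.

### 5.5 Completing the proofs

**Proof of Proposition 5.1.** Apply the proposal rule at every level. Execute the proposal of period $t$ if $a_t$ has not occurred before and all its other members are in the real pool. This defines a run $(a_t,e'_t)$.

The run is adapted to $\mathcal F_t$ enlarged by the probes of all levels, the colors, and the random numbers used to choose windows. The colors and random numbers are independent of the rest, so by (2) the run is $O(\eta)$-online. By Lemma 5.6, the proposals have expected score at least $\mathbb E\sum_\tau v(e_\tau)-O(\eta n)$.

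We next count the proposals that fail. Within each frame, pair as many real periods $t$ as possible with distinct virtual periods $\tau$ having $\beta_\tau=b_t$. Exactly $\Delta$ periods remain unpaired. Proposals made in paired periods are disjoint subsets of $C=\bigcup_\tau e_\tau$: their arrivals and kernels come from distinct virtual exchanges, and their petals are drawn without replacement from disjoint stocks.

A paired proposal at time $t$ can fail only in the following ways.

1. The arrival $a_t$ is a repeat. This happens at most $n^2/N$ times in expectation.
2. It meets an unpaired proposal, or contains the arrival of an unpaired virtual period. By disjointness, this happens $O(\Delta)$ times.
3. Neither of these holds, but some member has not yet really arrived. That member arrives in the same frame in both runs, so it must arrive later in the current frame. It then belongs to the kernel, since petals come from earlier frames. The kernel is $\mathcal F_t$-measurable, so this has probability at most $kT_k/N$.

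Hence $\mathbb E\sum v(e'_t)\ge\mathbb E\sum v(e_\tau)-O(\eta n)$.

Let $C'=\bigcup_te'_t$. Then $|C'\setminus C|\le k\Delta$, and the two sets of arrivals differ in at most $\Delta$ nodes. The final pools therefore differ in at most $|C|-|C'|+(2k+1)\Delta$ nodes. So the real payoff minus the virtual payoff is at least
$$(k+1)\Big(\sum_tv(e'_t)-\sum_\tau v(e_\tau)\Big)-(2k+1)\Delta .$$
Its expectation is at least $-O(\eta n)$. ∎

**Proof of Theorem 3.1.** Sample the data $\mathcal D$ of a population $[N]$ and of $n_0$ spare nodes, including their coins with $X_0$. Take an i.i.d. uniform sequence in $[N]$, independent of $\mathcal D$, and replace each repeat by a new spare node. The resulting arrivals have exactly the law of the market. At most $\eta^2n$ spares are used in expectation.

Run an optimal policy with waiting period $S$ on these arrivals. Delete the exchanges that contain a spare. Also delete those executed in a later chunk than the arrival of their newest member; there are at most $nS/B\le\eta n$ of these. Index each remaining exchange by the arrival time of its newest member. Given $\mathcal D$, this is a chunked run. Averaged over $\mathcal D$, its payoff is at least $\mathrm{OPT}(S)-O(\eta n)$.

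Apply Proposition 5.1 for each value of $\mathcal D$. In the resulting run, again replace repeats by spares, which stay unmatched. Let $x_t$ be the arriving node and $X_t$ the pool after period $t$. It remains to show that this process earns at most $\mathrm{OPT}(1)+O(\eta n)$.

Let $V_t(X)$ be the optimal online payoff from pool $X$ after period $t$ in the original market. It depends only on the data of $X$. Adding or deleting a node changes it by $O(1)$, since a policy can ignore or simulate that node and lose at most one exchange. Put
$$g_t(X,x)=\max_e\big[w(e)+V_t((X\cup\{x\})\setminus e)\big]-V_t(X),$$
where $e$ is either empty or an exchange in $X\cup\{x\}$ containing $x$. Then $|g_t|=O(1)$. Also $V_{t-1}(X)=V_t(X)+\bar g_t(X)$, where $\bar g_t$ is the mean of $g_t$ over a fresh node. By telescoping, the expected payoff is at most
$$\mathrm{OPT}(1)+\sum_t\mathbb E\big[g_t(X_{t-1},x_t)-\bar g_t(X_{t-1})\big].$$

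The run is $O(\eta)$-online given $\mathcal D$. So, at a total cost of $O(\eta n+n^2/N)$, we may replace $g_t(X_{t-1},x_t)$ by the average of $g_t(X_{t-1},x)$ over the population nodes $x$ that have not arrived before $t$.

Now condition only on $a_1,\dots,a_{t-1}$ and on the data of $X_0\cup\{x_1,\dots,x_{t-1}\}$. At least $N-n$ population nodes remain. Their types, and their coins with the earlier nodes, are i.i.d. with the law of a fresh node. There are at most $2^n$ possible pools $X$. By Hoeffding's inequality and a union bound, the expected maximum over $X$ of the deviation between the average and $\bar g_t(X)$ is $O(\sqrt{n/N})=O(\eta)$. Summing over $t$ proves the theorem. ∎

## 6 Waiting in pools with departures

**Proof of Theorem 3.3.** Let $\delta=(S/n)^{c_k/2}$, and divide time into epochs of $m=\lceil\delta n\rceil$ periods. Let $p=1-(1-1/n)^m$, which is of order $\delta$. Consider an auxiliary market in which nodes leave only between epochs, each with probability $p$. In it, an exchange must be executed during the epoch in which its newest member arrived. Write $\mathrm{AVG}'$ for its values. We prove three inequalities.

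*First, $\mathrm{AVG}(S)\le\mathrm{AVG}'(S)+O(\delta)$.* Think of each node in the original market as having a geometric lifetime. A policy in the auxiliary market can simulate the original market. It reads a departure just before an epoch as an expiry during that epoch, and samples the exact date. It samples for itself whether a node expires during its arrival epoch.

It copies every exchange of the simulated policy, except those that cross an epoch boundary or contain a node due to expire later in the epoch. The first kind cost at most $S/m\le\delta$ per period. By memorylessness, an exchange is of the second kind with probability at most $kp$.

*Second, $\mathrm{AVG}'(S)\le\mathrm{AVG}'(1)+O(\delta)$.* Fix a finite number of epochs. Let $\Phi_l$ be the optimal online continuation value at the end of epoch $l$, before departures. Deleting a node changes $\Phi_l$ by at most $1$.

Apply Theorem 3.1 to epoch $l$, with its starting pool $X$ and terminal value $\Phi_l$. The error is $O((|X|+m)^{1-c_k}S^{c_k})$. Since $\mathbb E|X|\le m/p=O(n)$, Jensen's inequality bounds its mean by $O(\delta^2n)=O(\delta m)$. Now telescope over the epochs.

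*Third, $\mathrm{AVG}'(1)\le\mathrm{AVG}(1)+O(\delta)$.* In the original market, simulate an auxiliary online policy. Keep departed nodes in the simulation until the epoch ends, and simulate their coins. At the end of the epoch, drop nodes that arrived during it with an extra probability that brings their total departure probability to $p$. The simulated decisions in an epoch are independent of that epoch's departures. So each exchange fails with probability at most $kp$. ∎

## 7 Discussion

With i.i.d. arrivals and bounded exchanges, whatever a short wait achieves can nearly be achieved by deciding at once. If frequent batching clearly outperforms an online rule in such a market, a better online rule exists. That rule may have to decline feasible exchanges and keep easy-to-match pairs in the pool.

The result has three limitations. The online policy knows the arrival distribution, and we do not claim that it can be computed efficiently. The exponent $c_k$ is far too small to give numerical guidance; the best exponent lies between $c_k$ and $2$. Finally, chains of bounded length are covered as exchanges, but unbounded non-simultaneous chains are not. Proposition 3.4(c) shows that an extension to long chains would have to use their graph structure.

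## A Missing proofs of Section 3

**Proof of Proposition 3.4.** (a) There are $n$ arrivals. Each has a uniform class in $[n]$ and a uniform mark in $[5]$. Two nodes form an exchange of value $1$ if they have the same class and consecutive marks.

Call a class *critical* if it receives exactly four nodes, with marks $2,4,3$ and then $1$ or $5$, and the third arrives in the last $S$ periods. This has probability $\Omega(S^2/n^2)$. To obtain two exchanges from such a class, an online policy must guess the last mark when the third node arrives. It succeeds with probability at most $1/2$.

A waiting policy can follow the optimal online policy for $n-S$ periods and then optimize at the end. It does at least as well in every class, and it obtains two exchanges in every critical class.

(b) Let the classes arrive one after another. Each occupies four periods, with marks $2,4,3$ and then a fair choice of $1$ or $5$. Waiting period $2$ gains at least $1/2$ per class.

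(c) There are $3m$ arrivals with uniform types in $\{0,1\}^\ell$, where $\ell=\lceil\log_2 24m\rceil$. The initial pool consists of $m$ groups. Each group has a key node, a left half and a right half. Each half consists of $2\ell$ pairs of nodes, so a string $(x,y)\in\{0,1\}^{2\ell}$ selects one node from each pair. Within a group, the feasible exchanges are the following, for any $(x,y)$:

- an arrival of type $x$ with the left nodes selected by $(x,y)$;
- an arrival of type $y$ with the right nodes selected by $(x,y)$;
- any arrival with the key and all nodes of both halves not selected by $(x,y)$.

With waiting period $2$, each three consecutive arrivals clear a group, so every node is matched.

For an online policy, the first exchange in a group fixes a string $(x,y)$. Clearing both halves then requires a later arrival whose type is $x$, $y$ or the complement of one of them. This has probability at most $12m/2^\ell\le1/2$. Otherwise at least $2\ell$ nodes of the group stay unmatched. The expected loss is at least $\ell m$, and $n=(8\ell+4)m$. ∎

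## B Missing proofs of Section 4

**Proof of Proposition 4.1.** The laws of online histograms form a compact convex set. By Kantorovich duality and the minimax theorem, it suffices to prove the following. For every function $F$ on nonnegative integer vectors that is $1$-Lipschitz in $\ell_1$, some online labelling has $\mathbb EF(Y')\ge\mathbb EF(Y)-5T(QB/T)^{1/3}$.

Let $V_T=F$ and $V_{t-1}(z)=\mathbb E_a\max_\sigma V_t(z+\mathbf 1_{(a,\sigma)})$. Each $V_t$ is $1$-Lipschitz, and $V_0(0)$ is the online optimum.

Permute the labelled items of each chunk uniformly at random. This preserves $Y$ and the chunked property. Let $J$ have independent Poisson entries of mean $\nu=m/(NQ)$, where $m$ is chosen below. Let $Z_t$ be $J$ plus the histogram of the first $t$ items.

The quantity $\max_\sigma V_t(z+\mathbf 1_{(a,\sigma)})-V_t(z)$ lies in $[-1,1]$. Pinsker's inequality therefore gives
$$\mathbb EV_t(Z_t)-\mathbb EV_{t-1}(Z_{t-1})\le\sqrt{2I(a_t;Z_{t-1})}.\tag{5}$$

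Suppose $s$ items precede $t$ in its chunk, and let $y$ be their histogram. Let $A$ be the other $B-s$ arrivals of the chunk. Condition on $A$ and on all earlier chunks. The $s$ preceding arrivals are still i.i.d. uniform, although their labels are arbitrary.

For fixed $y$, the density of $J+y$ with respect to $J$ is
$$L_y(z)=\prod_c z_c(z_c-1)\cdots(z_c-y_c+1)\,\nu^{-y_c}.$$
The factorial moments of the Poisson law give
$$\mathbb E\,L_y(J)L_{y'}(J)=\prod_c\sum_r\binom{y_c}r\binom{y'_c}r r!\,\nu^{-r}.$$
This is a sum over partial matchings between equal items of $y$ and $y'$, in which a matching of size $r$ has weight $\nu^{-r}$. Equal items have equal arrivals. Averaging over conditionally independent copies $y,y'$, the second moment of the mixture density is therefore at most
$$\sum_r\binom sr^2r!\,(N\nu)^{-r}\le\exp(Qs^2/m).$$

So the conditional law of $J+y$ has relative entropy at most $QB^2/m$ from the law of $J$. Since $A$ is independent of the earlier chunks, $I(A;Z_{t-1})\le QB^2/m$. The coordinates of $A$ are independent, and the random permutation makes them symmetric. Hence
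$$I(a_t;Z_{t-1})\le \frac{QB^2}{m(B-s)}.$$

Sum (5) over $t$, using $\sum_{r\le B}r^{-1/2}\le2\sqrt B$, and remove $J$ at both ends. This gives
$$\mathbb EF(Y)\le V_0(0)+2m+3T\sqrt{QB/m}.$$
Take $m=T(QB/T)^{1/3}$. ∎

## C Missing proofs of Section 5

**Proof of Lemma 5.2.** Start with trivial $\Gamma$ and empty lists. Whenever the property fails for some $i$ and $\Psi$, replace $\Gamma$ by $(\Gamma,\Psi)$ and add $\{u:\rho(a,u)\ge\theta_i\}$ to each $L_i(a)$.

A node lies in at most one exchange, so $\sum_u\rho(a,u)\le k$. Each list therefore grows by at most $k/\theta_i$. The quantity $\mathbb E\sum_\tau|r_\tau\cap L_i(\alpha_\tau)|$ is at most $kn$, and it grows by more than $\kappa_in$. So level $i$ is updated at most $k/\kappa_i$ times.

When the process stops, $I(\Gamma;\Lambda)\le4k^2\eta^2n$ by the chain rule. Finally, replace $L_i$ by $L_1\cup\dots\cup L_i$. This preserves the property, and the size bound follows because $\kappa_i\theta_i$ decreases in $i$. ∎

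**Proof of Lemma 5.3.** Condition on $\Gamma$ and on the virtual frames before a given frame. Generate that frame chunk by chunk. Use Marton's inequality to couple the arrivals of each chunk with a uniform vector, and give the uniform vector the virtual role numbers as labels. This is a chunked labelling.

Since $\Lambda$ is chunked, the expected relative entropies involved, summed over the whole horizon, equal
$$\sum_{\text{chunks}}I(\text{arrivals of the chunk};\Gamma\mid\text{earlier chunks})\le I(\Lambda;\Gamma)=O(\eta^2n).$$
By Cauchy–Schwarz, the couplings change $O(\eta n)$ arrivals in expectation. Now apply Proposition 4.1, with $QB/T_k=O(\eta^3)$. For each frame and each conditioning, we obtain an online labelling and a coupling of its histogram with the virtual histogram. The total expected distance is $O(\eta n)$.

For the construction, sample $\Gamma$ from the seed. In each frame, label the real arrivals by the corresponding online labelling. At the end of the frame, sample the virtual histogram from the coupling, given the real histogram. Then sample the virtual frame, given its histogram, $\Gamma$ and the earlier virtual frames. By induction, $(\Gamma,\Lambda)$ has its original law. This proves (a) and (b).

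The run $\Lambda$ is a function of $\zeta$ and the real histograms, and $\zeta$ is independent of the arrivals. So the information in (c) is at most the entropy of these histograms. That entropy is at most $(n/T_k)\log\binom{NQ+T_k}{T_k}=O(n\log(1/\eta))$. ∎

**Proof of Lemma 5.4.** Suppose $\Pi$ has $m$ probes. Condition throughout on their sets $R$, which are jointly independent of $\zeta$ and the arrivals. Let $R^*$ be the union of these sets. The variables $D$ have total entropy at most $mn/(\eta M)\le2\eta^2\kappa n$.

The arrivals are independent given $\Gamma$, so
$$I(a_{R^*};\Lambda\mid\Gamma)\le\sum_{t\in R^*}I(a_t;\Lambda\mid\Gamma,a_1,\dots,a_{t-1}).$$
Each period lies in $R^*$ with probability at most $m/M$. By Lemma 5.3(c), the right side has mean at most $mn/(\eta M)$. Adding the entropy of the variables $D$ proves (1).

For $t\notin R^*$, the arrival $a_t$ is uniform given $\mathcal F_{t-1}$ and $a_{R^*}$. By the chain rule, the further information that the variables $D$ give about the successive $a_t$ sums to at most their entropy. Pinsker's inequality and Cauchy–Schwarz bound the sum in (2) by $mn/M+O(\eta n)=O(\eta n)$. The same argument applies to the probes of all levels together.

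For (3), consider the potential
$$\sum_tH(\sigma_t\mid a_t,\Gamma,\Pi)+T\sum_jH(\beta^{(j)}\mid\Gamma,\Pi).$$
The first sum lies in $[0,n\log Q]$. Each entropy in the second sum is at most $\log(NQ)$. It is also at least $\log T-\log(1+T/N)$, even given $\Lambda$, because the arrival at a random period of a window has mean multiplicity at most $1+T/N$ in that window. So the potential ranges over an interval of length at most $n/\eta$.

Start with no probes, and append any probe that violates (3). Each such probe lowers the potential by more than $\kappa^2n$. The process therefore stops within $1/(\eta\kappa^2)$ steps. ∎

**Proof of Lemma 5.5.** Put $s_t(b)=\min(p_t(b),1/N)$. By (2), this truncation removes total expected mass $O(\eta n)$. Let
$$c_j(b)=\min\Big(d_j(b),\sum_{t\in\text{window }j}s_t(b)\Big).$$
Windows are unions of frames, so Lemma 5.3(b) and Jensen's inequality give $\mathbb E\sum_{j,b}(d_j(b)-c_j(b))=O(\eta n)$. Reset $c_j(b)$ to $0$ whenever it is below $\eta T/(Nq)$. This loses at most $\eta n$ more.

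Treat each $b$ separately. In window $j$, use up to $c_j(b)$ of that window's supply $s_t(b)$ to serve outstanding demand from earlier windows. Then add $c_j(b)$ to the outstanding demand. Let $f$ record these transfers.

The outstanding demand obeys
$$o_j=(o_{j-1}-c_j)_++c_j=\max(o_{j-1},c_j),$$
so it never exceeds $T/N$. Summed over $b$, at most $qT=\eta n$ is left unserved. Finally, $f_{jt}(b)\le1/N$, and $f_{jt}(b)>0$ implies $d_j(b)\ge\eta T/(Nq)$. Hence $f_{jt}(b)\le\gamma d_j(b)$. ∎

**Proof of Lemma 5.6(a).** Let $U_j^t$ be what is left of $U_{jg}$ before period $t$. Put
$$\phi_t(b)=\sum_j\frac{f_{jt}(b)}{p_t(b)}\,G_{jt}(U^t_j,b)\in[0,1],$$
with $\phi_t=0$ on all other roles and $0/0=0$. The color of period $t$, and the random number that chooses its window, are independent of $\mathcal H$, $b_t$ and the sets $U_j^t$. Telescoping (4) shows that the expected score equals
$$\mathbb E\sum_jW_{j0}(U_{jg})+\frac1M\sum_t\mathbb E\Big[\phi_t(b_t)-\sum_bp_t(b)\phi_t(b)\Big].$$

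Let $R$ be the set of real periods of color $g$. Let $D$ record their roles, their chosen windows, and the stocks $(U_{jg})_j$. Each stock is a subset of a set of at most $2N$ nodes and has mean size at most $kT/M$. Hence $H(D\mid R)=O((n/M)\log(1/\eta))$, and $\Psi=(R,a_R,D)$ is a probe.

The function $\phi_t$ is determined by $(\mathcal H,\Psi)$. So the $t$-th expectation above is at most, in absolute value,
$$\mathbb E\,\mathrm{TV}\big(\mathrm{law}(b_t\mid\mathcal H,\Psi),\ \mathrm{law}(b_t\mid\mathcal H)\big).$$
This is at most the mean distance between the two conditional laws of $a_t$, plus $\sqrt{I(\sigma_t;\Psi\mid a_t,\mathcal H)/2}$. By (2) and (3), these terms sum to $O(\eta n)$. ∎

**Proof of Lemma 5.6(b).** All virtual periods in this proof have level $i$. Put $\pi_{jt}(b)=f_{jt}(b)/d_j(b)\le\gamma$. Independently give each $\tau$ of color $g$ in window $j$ the *date* $t$ with probability $\pi_{jt}(\beta_\tau)$, and no date with the remaining probability.

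By Lemma 5.5, in expectation $O(\eta n/M)$ periods of color $g$ get no date. A dated period shares its date with another period of its window with probability at most $T\gamma/M\le\eta$. Call this a *collision*.

Let $J_j$ contain each node of $X_0\cup[N]$ independently with probability $\lambda$, independently of everything else. Then $\mathbb E\sum_j|J_j|\le2\eta n/M$. Let $Z^\circ_{jt}$ be the union of the petals from window $j$ with date at least $t$, and let $Z_{jt}=Z^\circ_{jt}\cup J_j$.

For each $j$ and $t$, summing over periods $\tau$ of window $j$,
$$\sum_{\tau\text{ dated }t}v(e_\tau)+W_{jt}(Z_{j,t+1})-W_{jt}(Z_{jt})\le\sum_{\tau\text{ dated }t}\big[G_{jt}(Z_{jt},\beta_\tau)+|P_\tau\cap J_j|+\mathbf 1_{\tau\text{ collides}}\big].$$
If exactly one period has date $t$, this follows from the definition of $G$ and the Lipschitz property of $W$. Otherwise it follows from monotonicity.

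Sum this inequality using (4), the disjointness of the petals, and $W_{j0}(Z_{j1})\le W_{j0}(U_{jg})+|J_j|$. It then suffices to show, for each $t$, that
$$\mathbb E\sum_j\Big[\sum_{\tau\text{ dated }t}G_{jt}(Z_{jt},\beta_\tau)-\frac1M\sum_bf_{jt}(b)G_{jt}(Z_{jt},b)\Big]\le O(\eta/M).\tag{6}$$

The set $Z_{jt}\cup P_\tau$ does not depend on the color or date of $\tau$, and it equals $Z_{jt}$ when $\tau$ has date $t$. So the left side of (6) equals $(A+A')/M$, where
$$A=\mathbb E\sum_j\sum_{\tau}\pi_{jt}(\beta_\tau)\big[G_{jt}(Z_{jt}\cup P_\tau,\beta_\tau)-G_{jt}(Z_{jt},\beta_\tau)\big],$$
$$A'=\mathbb E\sum_j\Big[\sum_{\tau}\pi_{jt}(\beta_\tau)G_{jt}(Z_{jt},\beta_\tau)-\sum_bd_j(b)\pi_{jt}(b)G_{jt}(Z_{jt},b)\Big].$$
Here $\tau$ ranges over the level-$i$ periods of window $j$, of all colors. Since $\gamma\kappa n=\eta$, it is enough to bound $A$ and $A'$ by $O(\gamma\kappa n)$.

By the entropy bound in part (a), $D=(Z^\circ_{jt})_j$ together with a fresh set $R$ forms a probe $\Psi$.

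*Bounding $A'$.* After averaging over $J_j$, the function $b\mapsto\pi_{jt}(b)G_{jt}(Z_{jt},b)$ is determined by $(\mathcal H,\Psi)$ and takes values in $[0,\gamma]$. Pinsker's inequality and (3) give
$$A'\le\gamma T\sum_j\sqrt{I(\beta^{(j)};\Psi\mid\mathcal H)/2}\le\gamma\kappa n.$$

*Bounding $A$.* By (1), Lemma 5.2 applies to $(\Pi,\Psi)$. Call $\tau$ *bad* if some $u\in P_\tau$ has $\rho(\alpha_\tau,u)\ge\theta$, and *good* otherwise. Petals avoid $L_i(\alpha_\tau)$, so bad periods contribute at most $\gamma\kappa n$.

Now condition on $(\mathcal H,\Psi)$ and fix $(j,b)$. Let $\mu(P)$ be the conditional expected number of good $\tau$ in window $j$ with $\beta_\tau=b$ and $P_\tau=P$. Let $\mu_{jb}=\sum_P\mu(P)$. A node lies in at most one exchange, so the definition of a good period gives $\sum_{P\ni u}\mu(P)\le\theta$ for every $u$.

The density of $J_j\cup P$ with respect to $J_j$ is $\ell_P=\lambda^{-|P|}\mathbf 1_{P\subseteq J_j}$. So the good periods for $(j,b)$ contribute at most $\gamma\,\mathbb E\big|\sum_P\mu(P)(\ell_P-1)\big|$. Moreover,
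$$\mathbb E\Big(\sum_P\mu(P)(\ell_P-1)\Big)^2=\sum_{P,P'}\mu(P)\mu(P')\big(\lambda^{-|P\cap P'|}-1\big)\le k\theta\lambda^{-k}\mu_{jb}=k\kappa^3\mu_{jb}.$$

There are at most $(n/T)Nq=n/\kappa$ pairs $(j,b)$, and $\sum_{j,b}\mu_{jb}\le n$. By Cauchy–Schwarz, the good periods contribute at most $\sqrt k\,\gamma\kappa n$ in total. This proves (6) and the lemma. ∎
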